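\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{{\bf On Property $N_3$ for Segre embeddings}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Rubei's theorem that, on a product of $d\geq 3$
complex projective lines, ${\cal O}(1,\dots,1)$ has Property $N_p$ exactly for
$p\leq 3$. A minimal $p$-th syzygy of degree $p+q$ is represented by a unit
tensor $f$. For the operator $\tau$ exchanging two suitable tensor factors,
$\langle \tau f,f\rangle$ is equal to $1/p$ and is at most $1/q^2$; hence
$p\geq q^2$. The proof needs only the Koszul complex and linear algebra, and it
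applies unchanged to projective spaces of any dimension.
\end{abstract}

\section{Introduction}

Let $L$ be a very ample line bundle on a complex projective variety $Y$. Put
$V=H^0(Y,L)$, $S=\operatorname{Sym} V$ and $G=\bigoplus_{q\geq 0}G_q$, where
$G_q=H^0(Y,L^q)$. The minimal graded free resolution of $G$ over $S$ has terms
\[
E_p=\bigoplus_q K_{p,q}\otimes S(-p-q),\qquad
K_{p,q}=\operatorname{Tor}^S_p(G,{\bf C})_{p+q}.
\]
Following Green and Lazarsfeld, one says that {\em $L$ has Property $N_p$ when
$E_0=S$ and, for $1\leq i\leq p$, all the generators of $E_i$ have degree
$i+1$.}

This note concerns the Segre embeddings, where
$Y={\bf P}^{n_1}\times\dots\times{\bf P}^{n_d}$ with all $n_i\geq 1$ and
$L={\cal O}(1,\dots,1)$. Here is what is known about Property $N_p$ for them.

\smallskip
{\it Case $d=2$:}

\begin{theorem} {\bf (Lascoux, Pragacz--Weyman)} \cite{Las}, \cite{P-W}.
For $d=2$ and $n_1,n_2\geq 2$, Property $N_p$ holds exactly for $p\leq 3$.
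\end{theorem}

{\it Case $d\geq 3$:}

\begin{theorem}\label{Ru} {\bf (Rubei)} \cite{Ru1}.
For $d\geq 3$ and $n_1=\dots=n_d=1$, Property $N_p$ holds exactly for
$p\leq 3$.
\end{theorem}

The proof in \cite{Ru1} is an induction on $d$, in which cycles are moved
inside the simplicial complexes attached to a toric ideal. Properties $N_2$
and $N_3$ are treated in turn, and the failure of $N_4$ rests on a computer
calculation. Rubei extended the result to arbitrary $n_i$ in \cite{Ru2}, by a
further induction starting from Theorem \ref{Ru}.

The shortest earlier proof that we know is due to Oeding, Raicu and Sam
\cite[Thm.~3.1]{O-R-S}. Their vanishing theorem is also proved by induction on
$d$. They push forward a relative minimal resolution by a version of the
Kempf--Weyman technique, and control the resulting terms with Cauchy's formula
and the Borel--Weil--Bott theorem.

The proof given here uses no induction, no topology, no higher sheaf cohomology
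and no decomposition into irreducible representations. It consists in computing
one inner product in two ways. We obtain (Section 2):

\begin{theorem}\label{van}
For every Segre embedding and all $p,q\geq 0$ with $p<q^2$, one has
$K_{p,q}=0$. In particular, Property $N_3$ holds for all $d$ and all
$n_1,\dots,n_d$.
\end{theorem}

An Euler characteristic then replaces the computer calculation (Section 3):

\begin{proposition}\label{nonvan}
If $d\geq 3$, then $K_{4,2}\neq 0$, so Property $N_4$ fails.
\end{proposition}

Together these give Theorem \ref{Ru} and its extension in \cite{Ru2}:

\begin{corollary}
For $d\geq 3$ and any $n_1,\dots,n_d\geq 1$, the bundle ${\cal O}(1,\dots,1)$
on ${\bf P}^{n_1}\times\dots\times{\bf P}^{n_d}$ has Property $N_p$ exactly for
$p\leq 3$.
\end{corollary}

The contribution of this note is the proof. The statements also follow from
\cite{O-R-S}, whose bounds depend on the $n_i$ and are in general finer than
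Theorem \ref{van}.

The method has two main antecedents. First, Friedman and Hanlon \cite{F-H}
computed the rational homology of chessboard complexes by means of harmonic
representatives; this corresponds to the case $d=2$ (see \cite{R-R}). Raicu
\cite[\S 6]{Ra} applied their technique, for any $d$, to the groups $K_{p,0}$
of the modules associated with ${\cal O}(a,0,\dots,0)$. Second, the idea of
excluding a harmonic class by a local eigenvalue bound, without diagonalizing
the whole Laplacian, is Garland's \cite{Ga}; see Remark \ref{garland}. No
result of these papers is used below.

\section{Proof of Theorem \ref{van}}

The one fact we quote is the standard computation of Tor by the Koszul complex
(see \cite{Gr}): $K_{p,q}$ is the homology of
\[
\wedge^{p+1}V\otimes G_{q-1}\stackrel{\partial}{\longrightarrow}
\wedge^{p}V\otimes G_{q}\stackrel{\partial}{\longrightarrow}
\wedge^{p-1}V\otimes G_{q+1},
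\]
where
\[
\partial(v_1\wedge\dots\wedge v_r\otimes g)=
\sum_{j=1}^r(-1)^{r-j}\,
v_1\wedge\dots\wedge\widehat{v_j}\wedge\dots\wedge v_r\otimes v_jg .
\]
For a Segre embedding, with $V_i=H^0({\bf P}^{n_i},{\cal O}(1))$, we have
\[
V=V_1\otimes\dots\otimes V_d,\qquad
G_q=\operatorname{Sym}^qV_1\otimes\dots\otimes\operatorname{Sym}^qV_d .
\]
The algebra $G$ is generated by $V$, so $E_0=S$. For $p\geq 1$ the map
$\partial:\wedge^pV\to\wedge^{p-1}V\otimes V$ is injective, so $K_{p,0}=0$.
Both assertions of Theorem \ref{van} therefore follow once we show that
\[
p,q\geq 1\ \mbox{ and }\ K_{p,q}\neq 0\quad\Longrightarrow\quad p\geq q^2 .
\]
Fix $p,q\geq 1$ and put $k=p+q$.

\begin{notation}
{\rm Choose a basis of each $V_i$. The space $T=V^{\otimes k}$ then has a basis
indexed by the $d\times k$ arrays whose $i$-th row consists of basis vectors of
$V_i$; the columns correspond to the $k$ factors $V$. Give $T$ the Hermitian
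product for which this basis is orthonormal.

Let $(a,b)_i$ be the operator on $T$ that exchanges the entries in positions
$a$ and $b$ of row $i$ (the identity if $a=b$). Let
$(a,b)=(a,b)_1\cdots(a,b)_d$ be the exchange of columns $a$ and $b$. All these
operators are unitary involutions, hence self-adjoint. For $0\leq r\leq k$ put
\begin{align*}
W_r&=\{f\in T:\ (a,b)_if=f\ \mbox{ for all $i$ and all } r<a<b\leq k\},\\
C_r&=\{f\in W_r:\ (a,b)f=-f\ \mbox{ for all } 1\leq a<b\leq r\}.
\end{align*}
Thus a tensor in $C_r$ is alternating in the first $r$ columns, and symmetric
in the last $k-r$ entries of each row separately.}
\end{notation}

\begin{lemma}\label{harm}
If $K_{p,q}\neq 0$, there is a unit vector $f\in C_p$ orthogonal to both
$C_{p-1}$ and $C_{p+1}$.
\end{lemma}

{\it Proof.}
Consider the surjection
\[
\pi_r:T\to\wedge^rV\otimes G_{k-r},\qquad
v_1\otimes\dots\otimes v_k\mapsto
v_1\wedge\dots\wedge v_r\otimes v_{r+1}\cdots v_k .
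\]
By the definition of exterior and symmetric powers, its kernel is the sum of
the images of the operators $1+(a,b)$ for $a<b\leq r$ and $1-(a,b)_i$ for
$r<a<b$. These are self-adjoint and their common kernel is $C_r$. So
$\ker\pi_r=C_r^{\perp}$, and $\pi_r$ identifies $C_r$ with
$\wedge^rV\otimes G_{k-r}$.

Let $f\in C_r$ with $r\geq 1$. Moving column $j\leq r$ past columns
$j+1,\dots,r$ multiplies $f$ by $(-1)^{r-j}$. Hence each of the $r$ terms of
$\partial\pi_rf$ equals $\pi_{r-1}f$. In other words, under our
identifications $\partial$ is $r$ times the orthogonal projection
$C_r\to C_{r-1}$.

It follows that $f\in C_p$ is a cycle if and only if $f\perp C_{p-1}$, and
that it is orthogonal to the boundaries if and only if $f\perp C_{p+1}$. If
$K_{p,q}\neq 0$, some unit cycle is orthogonal to the boundaries.
\hfill {\it Q.e.d. in Lemma \ref{harm}}

\bigskip

{\it Proof of Theorem \ref{van}.}
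Suppose $K_{p,q}\neq 0$, take $f$ as in Lemma \ref{harm}, and put
$\tau=(p,p+1)$.

\medskip
\underline{Step 1: $\langle\tau f,f\rangle=1/p$.}
Since $f$ is alternating in the first $p$ columns, the tensor
\[
g=f-\sum_{a=1}^p(a,p+1)f
\]
is a multiple of the antisymmetrization of $f$ in the first $p+1$ columns.
This operation does not touch the later columns, so $g\in C_{p+1}$. For
$a\leq p$ we have $(a,p+1)=(a,p)\,\tau\,(a,p)$ and $(a,p)f=\pm f$, so
$\langle(a,p+1)f,f\rangle=\langle\tau f,f\rangle$. Therefore
\[
0=\langle g,f\rangle=1-p\,\langle\tau f,f\rangle .
\]

\medskip
\underline{Step 2: $\langle\tau f,f\rangle\leq 1/q^2$.}
For $1\leq i\leq d$ put
\[
X_i=\frac1q\sum_{b=p+1}^{k}(p,b)_i .
\]
The product $X_1\cdots X_d$ is the average of the operators
$(p,b_1)_1\cdots(p,b_d)_d$ with all $b_i>p$. Such an operator equals
$h\tau h$, where $h=(p+1,b_1)_1\cdots(p+1,b_d)_d$ is self-adjoint and fixes
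$f$. Hence
\begin{equation}\label{avg}
\langle\tau f,f\rangle=\langle X_1\cdots X_df,f\rangle .
\end{equation}

The $X_i$ are self-adjoint, and they commute with one another because they act
on different rows. They also commute with every $(a,b)_j$ with $a,b>p$, so they
preserve $W_p$. A tensor in $W_p$ is already symmetric in the entries
$p+1,\dots,k$ of row $i$. So, on $W_p$, the operator
\[
P_i=\frac{1+qX_i}{q+1}=\frac1{q+1}\sum_{b=p}^k(p,b)_i
\]
is the average over all permutations of the entries $p,\dots,k$ of row $i$. In
particular it is a projector on $W_p$, and $X_i$ acts as $1$ on its image and
as $-1/q$ on its kernel.

Decompose $f$ along the joint eigenspaces of the $X_i$ in $W_p$. This gives an
orthogonal sum $f=\sum_{I\subseteq\{1,\dots,d\}}f_I$, where $X_if_I=-f_I/q$ for
$i\in I$ and $X_if_I=f_I$ for $i\notin I$. The component
$f_\emptyset=P_1\cdots P_df$ is symmetric in the entries $p,\dots,k$ of each
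row. It is still alternating in the first $p-1$ columns, which the $P_i$ do not
touch. So $f_\emptyset\in C_{p-1}$, and
$\|f_\emptyset\|^2=\langle f_\emptyset,f\rangle=0$. Since
$(-1/q)^m\leq 1/q^2$ for every $m\geq 1$, formula (\ref{avg}) gives
\[
\langle\tau f,f\rangle=\sum_{I\neq\emptyset}
\Bigl(-\frac1q\Bigr)^{|I|}\|f_I\|^2\leq\frac1{q^2}.
\]

\medskip
The two steps give $1/p\leq 1/q^2$, that is, $p\geq q^2$.
\hfill {\it Q.e.d. in Theorem \ref{van}}

\begin{remark}\label{garland}
{\rm The two steps can be read as Garland's argument for the $d$-dimensional
chessboard complex of side $k$, written directly on tensors. In that complex
the $1$-skeleton of the link of a face with $p-1$ vertices is the $d$-th tensor
power of the complete graph on $q+1$ vertices, whose normalized eigenvalues are
the numbers $(-1/q)^m$, $0\leq m\leq d$. The sums $qX_i$ are Jucys--Murphy
elements, up to a renumbering of the positions.}
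\end{remark}

\section{Proof of Proposition \ref{nonvan}}

We reduce to three projective lines by the usual functoriality argument
(compare \cite[\S 3]{O-R-S}).

\begin{remark}\label{retract}
{\rm The Koszul complex $\wedge^\bullet G_1\otimes G$ is a functor of the
graded algebra $G$. So, if two homomorphisms of graded algebras $G'\to G\to G'$
compose to the identity, each group $K_{p,q}$ of $G'$ is a direct summand of
the corresponding group of $G$.}
\end{remark}

{\it Proof of Proposition \ref{nonvan}.}
First take $Y={\bf P}^1\times{\bf P}^1\times{\bf P}^1$, so that $\dim V=8$ and
$\dim G_q=(q+1)^3$. The Euler characteristic of the Koszul complex in degree
$6$ is
\begin{align*}
\sum_{p=0}^6(-1)^p\dim K_{p,6-p}
&=\sum_{p=0}^6(-1)^p\binom8p(7-p)^3\\
&=343-1728+3500-3584+1890-448+28=1 .
\end{align*}
We have seen that $K_{6,0}=0$, and $K_{0,6}=K_{2,4}=0$ by Theorem \ref{van}.
The only other group with $p$ even is $K_{4,2}$, which is therefore nonzero.

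Now let $d\geq 3$ and $n_1,\dots,n_d\geq 1$ be arbitrary. Choose subspaces
$V_i'\subseteq V_i$, of dimension $2$ for $i\leq 3$ and of dimension $1$ for
$i>3$, and projections $V_i\to V_i'$. The algebra
$G'=\bigoplus_q\bigotimes_i\operatorname{Sym}^qV_i'$ is isomorphic to that of
${\bf P}^1\times{\bf P}^1\times{\bf P}^1$, and the induced maps $G'\to G\to G'$
compose to the identity. By Remark \ref{retract}, $K_{4,2}\neq 0$ for $G$ as
well. \hfill {\it Q.e.d.}

\begin{remark}
{\rm Remark \ref{retract} also yields the result on products in \cite{Ru1}: if
$L$ on $Y$ and $M$ on $Z$ are very ample and $L$ fails Property $N_p$, then so
does $L\boxtimes M$ on $Y\times Z$. Choose $s\in H^0(Z,M)$ and $z\in Z$ with
$s(z)\neq 0$. In degree $q$, the first homomorphism is
$\sigma\mapsto\sigma\otimes s^q$. The second is restriction to $Y\times\{z\}$,
with the fibre of $M$ at $z$ trivialized by $s(z)$.}
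\end{remark}

\end{document}
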